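# OPTIMALITY OF RESTRICTED MAXIMUM LIKELIHOOD IN NONPARAMETRIC MIXED-EFFECT MODELS WITH ARBITRARY DESIGNS

Claude

*Autonomous unpublished manuscript*

Restricted maximum likelihood is a standard way to choose the smoothing parameters and variance components of a mixed-effect model, but its global maximizer has been understood only under restrictions on the design or the parameter space. We remove these restrictions. With $k$ parameters, the maximized log likelihood ratio and the Bhattacharyya divergence between the fitted and true models are shown to be $O(k)$, with exponential tails and with constants free of the sample size, the design and the true parameter. The order cannot be improved, and the bound extends to sub-Gaussian effects with bounded densities. For normal data, fixed $k$ and positive variances, the global maximizer is consistent and efficient whenever a locally uniformly consistent estimator exists. For a deterministic regression function, we obtain an oracle inequality that allows the number of random effects to be proportional to the sample size.

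**1. Introduction.** Regression with longitudinal, clustered or cross-classified data is often based on the model

$$Y_i=\eta(x_i)+\mathbf z_i^T\mathbf b+\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}$$

Here $\eta$ is the sum of a parametric term and smooth terms $\eta_1,\dots,\eta_d$. The random effects fall into independent groups $\mathbf b_j\sim N(\mathbf 0,\theta_jI)$, $d<j<k$, and the errors are independent with variance $\theta_k=\sigma^2$. Given quadratic roughness penalties $J_j$, the model is fitted by minimizing

$$\frac1{\theta_k}\sum_{i=1}^n(Y_i-\eta(x_i)-\mathbf z_i^T\mathbf b)^2+\sum_{d<j<k}\frac{\mathbf b_j^T\mathbf b_j}{\theta_j}+\sum_{j\le d}\frac{J_j(\eta_j)}{\theta_j}. \tag{1.2}$$

The main practical problem is the choice of $\theta=(\theta_1,\dots,\theta_k)$. For $d=0$ this is the classical problem of estimating variance components.

Gu and Ma [6] studied generalized cross-validation for this purpose. They showed that the score tracks the loss along deterministic sequences of tuning parameters, under conditions verified for at most $O(\sqrt n)$ random effects, and they found the resulting variance ratios unreliable. The principal alternative is restricted maximum likelihood (REML), known in smoothing as the generalized maximum likelihood of Wahba [18]. It was developed for correlated data by Wang [19, 20] and is now in routine use; see [22]. Its frequentist properties have been studied for a single spline with independent errors [13, 18], and under conditions on the prior and the hyperparameter set in [10].

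Even for $d=0$, the theory of REML is incomplete. The likelihood can be multimodal, the parameter space is not compact, and there may be no independent replicates. The classical likelihood asymptotics of Miller [9], Cressie and Lahiri [2] and Jiang [7] concern suitably chosen roots of the likelihood equations. Jiang [8] proved consistency of the global maximizer for unconfounded balanced designs. For general designs he maximized over a sieve and, in a framework admitting nonnormal data, showed that the unrestricted maximizer can be inconsistent. Ekvall and Jones [5] treat global maximizers on compact parameter sets. Dicker and Erdogdu [3] give finite-sample bounds for two components, with constants depending on the parameter and on the spectrum of the design. The uniform finite-sample results of Ekvall and Bottai [4] concern the score statistic.

This article gives a theory of the global maximizer for all designs. Its basis is the inequality

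$$E\sup_\theta\,\Lambda_\theta^{1/2}e^{D_\theta/8}\le e^{Ck}, \tag{1.3}$$

where $\Lambda_\theta$ is the restricted likelihood ratio of $\theta$ against the truth, $D_\theta$ is twice the Bhattacharyya divergence from the truth, and $C$ is an absolute constant. Thus $k$ variance parameters cost $O(k)$ in every design, just as $k$ regression coefficients do in least squares. From (1.3) we derive optimal error bounds, a necessary and sufficient condition for consistency, and an oracle inequality for the estimation of $\eta$.

Section 2 sets up the notation and Section 3 lists examples. The results are stated in Section 4 and applied to additive splines in Section 5. Section 6 contains the proofs, and Section 7 comments on the scope of the results.

**2. Penalized estimation and restricted likelihood.** Let $X$ be the $n\times m$ design matrix of the parametric term, of rank $m<n$. Let $\eta_j$ range over a finite-dimensional space on which $J_j$ is positive definite, with basis matrix $\Xi_j$ and penalty matrix $Q_j$. Let $Z_j$ be the design matrix of $\mathbf b_j$, and $Z$ that of $\mathbf b$. Put

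$$\Omega_j=\Xi_jQ_j^{-1}\Xi_j^T\ \ (j\le d),\qquad \Omega_j=Z_jZ_j^T\ \ (d<j<k),\qquad \Omega_k=I.$$

Take $N$ of size $n\times(n-m)$ with $N^TN=I$ and $N^TX=0$, and write

$$\mathbf y=N^T\mathbf Y,\qquad K_j=N^T\Omega_jN,\qquad V_\theta=\sum_{j=1}^k\theta_jK_j,\qquad \Gamma_\theta=\sum_{j>d}\theta_j\Omega_j .$$

The minimizer of (1.2) has the familiar expressions

$$\hat{\boldsymbol\eta}=\mathbf Y-\Gamma_\theta NV_\theta^{-1}\mathbf y,\qquad \hat{\mathbf Y}=\hat{\boldsymbol\eta}+Z\hat{\mathbf b}=\mathbf Y-\theta_kNV_\theta^{-1}\mathbf y. \tag{2.1}$$

Let $f_V$ be the density of $N(\mathbf 0,V)$. The REML estimate $\hat\theta$ is any measurable maximizer of $f_{V_\theta}(\mathbf y)$ over

$$\Theta=\{\theta\in[0,\infty)^k:V_\theta>0\},$$

and $\hat V=V_{\hat\theta}$. Terms with $K_j=0$ are discarded. Apart from Theorem 4.4 and Lemma 4.3, the results hold for *any* nonzero, nonnegative definite matrices $K_1,\dots,K_k$ with positive definite sum.

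Inequalities between symmetric matrices refer to the Loewner order, and those between vectors are coordinatewise. The Euclidean, spectral and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change from line to line.

For $U,V>0$, let $\ell_i$ be the logarithms of the eigenvalues of $V^{-1}U$, and define

$$D(U,V)=\sum_i\log\cosh(\ell_i/2)=-2\log\int\sqrt{f_Uf_V}. \tag{2.2}$$

This divergence is invariant under congruence. By the second expression, it does not increase when both matrices are compressed to a subspace. Sra [14] proved that $\sqrt D$ is a metric, so

$$D(U,W)\le2D(U,V)+2D(V,W). \tag{2.3}$$

We shall also use the elementary bounds

$$\tfrac12\max\{\tanh^2(\ell/2),\,|\ell|-\log4\}\le\log\cosh(\ell/2)\le\min\{\ell^2/8,\,|\ell|/2\}. \tag{2.4}$$

The Fisher information $\mathcal I$ has entries $\frac12\operatorname{tr}(V_\theta^{-1}K_jV_\theta^{-1}K_l)$. For a scale-free version, put

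$$P_j=\theta_jV_\theta^{-1/2}K_jV_\theta^{-1/2},\qquad G=(\operatorname{tr}P_jP_l),\qquad g=\lambda_{\min}(G).$$

Then $\sum_jP_j=I$, and $G/2$ is the information for $\log\theta$. Define $\tilde P_j$ and $\tilde g$ in the same way from $\Gamma_\theta$ and $\Omega_j$, $j>d$. The number $\tilde g$ measures the information about the variance components when $\eta$ is known. All these quantities are evaluated at the true parameter.

**3. Examples.** The following models indicate the range of the formulation.

EXAMPLE 3.1 (*Longitudinal data*). Take $Y_i=\eta(x_i)+b_{s_i}+\varepsilon_i$ with $p$ subjects, where subject $s$ is observed $n_s\ge1$ times and $b_s$ has variance $\sigma_b^2$. With $\pi_s=n_s\sigma_b^2/(\sigma^2+n_s\sigma_b^2)$,

$$\|\delta_1\tilde P_{k-1}+\delta_2\tilde P_k\|_F^2=\sum_{s=1}^pa_s^2+(n-p)\delta_2^2,\qquad a_s=\pi_s\delta_1+(1-\pi_s)\delta_2 .$$

Since $\delta_1^2+\delta_2^2\le3(a_s^2+\delta_2^2)/\pi_s^2$, one has, however unbalanced the study,

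$$\tilde g\ge\frac13\Big(\frac{\sigma_b^2}{\sigma^2+\sigma_b^2}\Big)^2\min(p,n-p). \tag{3.1}$$

EXAMPLE 3.2 (*Crossed effects*). Give each row and each column of a table a random effect, and observe an arbitrary set of $n$ cells once each. The matrices $\Omega_j$ need not commute, and the data need not split into independent blocks. Suppose each row and column contains between $2$ and $M$ observations. The same-row, same-column and diagonal entries of $\sum_{j>d}\delta_j\theta_j\Omega_j$ then each number at least $n$, while $\|\Gamma_\theta\|\le M\sum_{j>d}\theta_j$. Hence $\tilde g\asymp n$ for fixed $M$ and fixed positive variances.

EXAMPLE 3.3 (*Serial and spatial correlation*). The $\Omega_j$ may have full rank. One may take the covariance matrices of prescribed stationary processes at arbitrary sites, so that the error spectrum is an unknown nonnegative combination of given spectra. The number of these spectra may grow with $n$.

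**4. Optimality of restricted maximum likelihood.** Fix $V_*>0$, not necessarily of the form $V_\theta$, and write $\Lambda(V)=f_V(\mathbf y)/f_{V_*}(\mathbf y)$. For $s\ge k$ put

$$h(s)=k\log(es/k),$$

so that $k\le h(s)\le s$. The key fact is deterministic: the likelihood surface is dominated by a small number of normal densities.

LEMMA 4.1. *For every $s\ge k$ there is a set $\mathcal M$ of at most $e^{Ch(s)}$ positive definite matrices with the following property. For every $\theta\in(0,\infty)^k$ with $D(V_\theta,V_*)\le s$ and every $\mathbf y$, some $M\in\mathcal M$ satisfies*

$$f_{V_\theta}(\mathbf y)\le e^{Ch(s)}f_M(\mathbf y),\qquad D(V_\theta,M)\le Ch(s).$$

Because the lemma holds for every $\mathbf y$, normality can be relaxed.

CONDITION C.1. One has $\mathbf y=T\boldsymbol\xi$ with $TT^T=V_*$, where the $\xi_i$ are independent with mean $0$ and variance $1$, satisfy $E\exp(\xi_i^2/\kappa^2)\le2$, and have densities bounded by $\kappa$.

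In a variance component model, $\boldsymbol\xi$ collects the standardized random effects and errors. Normal data satisfy the condition with $\kappa=2$.

THEOREM 4.1. *If $\mathbf y\sim N(\mathbf 0,V_*)$, then*

$$E\sup_{\theta\in\Theta}\Lambda(V_\theta)^{1/2}\exp\{D(V_\theta,V_*)/8\}\le e^{Ck}. \tag{4.1}$$

*Under Condition C.1 the same holds with $1/2$, $1/8$ and $C$ replaced by positive constants depending only on $\kappa$. In either case $\hat\theta$ exists almost surely.*

We first apply the theorem to the estimation of variance components.

THEOREM 4.2. *Assume Condition C.1 with $V_*=V_{\theta_0}$, $\theta_0\in\Theta$. Let $t\ge0$, and let $C$ depend only on $\kappa$.*

(i) *With probability at least $1-e^{-t}$,*

$$\log\Lambda(\hat V)+D(\hat V,V_{\theta_0})\le C(k+t).$$

(ii) *For fixed $k$, the quantity $(\hat\theta-\theta_0)^T\mathcal I(\hat\theta-\theta_0)$ is bounded in probability, uniformly over all designs and all $\theta_0\in\Theta$. For any $k$, if $g\ge C(k+t)$, it is at most $C(k+t)$ with probability at least $1-e^{-t}$.*

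(iii) *If $\mathbf y$ is normal, $k$ is fixed and $g\to\infty$, then $\mathcal I^{1/2}(\hat\theta-\theta_0)\to N(\mathbf 0,I)$ and $2\log\Lambda(\hat V)\to\chi^2_k$ in distribution.*

Part (i) covers boundary points and unidentifiable models. The next result shows that neither the order $k$ nor the requirement $g\to\infty$ can be improved.

THEOREM 4.3. *Let $\mathbf y\sim N(\mathbf 0,V_\theta)$, $\theta_0\in(0,\infty)^k$ and $\mathcal U=\{\theta:\max_j|\theta_j/\theta_{0j}-1|\le1/4\}$, with $g$ evaluated at $\theta_0$. If $g\ge k$, every estimator $\tilde V>0$ satisfies*

$$\sup_{\theta\in\mathcal U}E_\theta D(\tilde V,V_\theta)\ge ck .$$

*For any $g$, every estimator $\tilde\theta$ satisfies*

$$\sup_{\theta\in\mathcal U}P_\theta\Big\{\sum_j(\tilde\theta_j-\theta_j)^2/\theta_{0j}^2\ge c\min(1,1/g)\Big\}\ge c .$$

For fixed $k$ and $\theta_0$ there is thus a dichotomy along any sequence of designs. If $g\to\infty$, the global REML maximizer is consistent uniformly on $\mathcal U$ and is efficient. Otherwise no estimator is consistent uniformly on $\mathcal U$.

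Some restriction on the distribution is needed, in keeping with the inconsistency found in [8]. For a simple illustration, take $K_1=\operatorname{diag}(0,1,\dots,1,2,\dots,2)$ with equally many ones and twos, $K_2=I$ and $\theta_0=(1,1)$, so that $g\asymp n$. If the errors have an atom at zero, then $y_1=0$ with a fixed positive probability. On that event the likelihood tends to infinity as $\theta_2\to0$.

The fitted values (2.1) depend on the data through $\hat V^{-1}\mathbf y$, so we need to control this vector as well. Put

$$\boldsymbol\rho=(\hat V^{-1}-V_*^{-1})\mathbf y,\qquad L=D(\hat V,V_*)+\boldsymbol\rho^T(\hat V^{-1}+V_*^{-1})^{-1}\boldsymbol\rho .$$

LEMMA 4.2. *If $\mathbf y\sim N(\mathbf 0,V_*)$ with $V_*=V_{\theta_*}$, $\theta_*\in\Theta$, then $Ee^{cL}\le e^{Ck}$.*

By the variational formula for the Kullback–Leibler divergence, the lemma gives

$$E_PL\le C\{\mathrm{KL}(P\,\|\,N(\mathbf 0,V_{\theta_*}))+k\}$$

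for every $\theta_*\in\Theta$ and every absolutely continuous distribution $P$ of $\mathbf y$. The model therefore need not be correct.

Now let $\mathbf Y\sim N(\boldsymbol\eta,\Gamma_0)$, where $\boldsymbol\eta$ is an arbitrary fixed vector and $\Gamma_0=\sum_{j>d}\theta_{0j}\Omega_j$ with $\theta_{0k}=\sigma^2>0$. Write $\boldsymbol\mu=N^T\boldsymbol\eta$ and $V_0=N^T\Gamma_0N$. For $\tau\in[0,\infty)^d$, let $K_\tau=\sum_{j\le d}\tau_jK_j$, let $\gamma_i$ be the eigenvalues of $V_0^{-1}K_\tau$, and define

$$R(\tau)=\boldsymbol\mu^T(V_0+K_\tau)^{-1}\boldsymbol\mu+\sum_i\log(1+\gamma_i^2),\qquad R_*=\inf_\tau R(\tau). \tag{4.2}$$

The two terms bound the squared bias and, apart from the $m$ parametric directions, the variance of the fit that uses $\tau$ and the true covariance. Thus $R_*$ is a bias–variance bound available to an oracle who knows both $\boldsymbol\eta$ and $\Gamma_0$.

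To estimate $\eta$, one must be able to tell it from the noise. Let $q$ be the rank of $(X,\Xi_1,\dots,\Xi_d)$, and let $t\ge0$.

CONDITION C.2. One has $\tilde g\ge C_0(q+R_*+k+t)$, where $C_0$ is a sufficiently large absolute constant.

THEOREM 4.4. *Let $\hat{\boldsymbol\eta}$ and $\hat{\mathbf Y}$ be given by (2.1) at $\hat\theta$, and put $\hat\Delta=\Gamma_0^{-1/2}\Gamma_{\hat\theta}\Gamma_0^{-1/2}-I$. Under Condition C.2, with probability at least $1-e^{-t}$,*

$$(\hat{\boldsymbol\eta}-\boldsymbol\eta)^T\Gamma_0^{-1}(\hat{\boldsymbol\eta}-\boldsymbol\eta)+\|\hat\Delta\|_F^2\le C(R_*+m+k+t). \tag{4.3}$$

*If $p=\operatorname{rank}Z<n$, then on the same event*

$$\sigma^{-2}\big|\hat{\mathbf Y}-E(\boldsymbol\eta+Z\mathbf b\mid\mathbf Y)\big|^2\le\frac{Cn}{n-p}(R_*+m+k+t). \tag{4.4}$$

In the terminology of [6], (4.3) covers latent random effects, because $\sigma^2\Gamma_0^{-1}$ dominates the projection onto the null space of $Z^T$. Inequality (4.4) covers real ones. It compares the fit with the best predictor under known $\eta$ and $\Gamma_0$, and for $p\le n/2$, say, the bound does not grow with $p$.

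A factor with only a few levels makes $\tilde g$ small. One can then count it among the first $d$ terms and apply the theorem conditionally on its effects, which become part of $\boldsymbol\eta$. This does not change $\hat\theta$ or $\hat{\mathbf Y}$.

The size of $R_*$ is easily bounded.

LEMMA 4.3. *Suppose that for $j\le d$ the $i$th largest eigenvalue of $K_j$ is at most $an\,i^{-r}$, where $r>1$. If $\boldsymbol\eta=X\boldsymbol\beta+\sum_{j\le d}\Xi_j\mathbf c_j+\boldsymbol\eta'$ and $J_j=\mathbf c_j^TQ_j\mathbf c_j$, then*

$$R_*\le C_{a,r}\sum_{j\le d}(nJ_j/\sigma^2)^{1/(r+1)}+|\boldsymbol\eta'|^2/\sigma^2 .$$

**5. Application.** Consider Example 3.1 with fixed positive variances and an additive function $\eta(x)=\sum_{j\le d}\eta_j(x^{(j)})$ on $[0,1]^d$. Here $d$ is fixed, $J(\eta_j)=\int(\eta_j'')^2$ is bounded, and $X$ spans the linear functions. The design points are arbitrary.

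For each coordinate and each integer $l$, one can cut $[0,1]$ into at most $2l$ intervals of length at most $1/l$, each with at most $n/l$ design points in its interior. If $\phi$ and $\phi'$ vanish at all endpoints, Taylor's formula on each interval gives

$$\sum_i\phi^2(x_i^{(j)})\le nl^{-4}J(\phi). \tag{5.1}$$

These are at most $4l+2$ linear constraints. Also $\|K_j\|\le n$, by Taylor's formula at $0$. The minimax principle therefore gives the eigenvalue condition of Lemma 4.3 with $r=4$ and an absolute constant $a$.

Fit each $\eta_j$ by continuously differentiable piecewise cubics on such a partition, with

$$n^{1/5}\le l=o(\min(p,n-p)).$$

Hermite interpolation is a $J$-orthogonal projection onto this space, so (5.1) gives $|\boldsymbol\eta'|^2=O(n^{1/5})$. Hence $R_*=O(n^{1/5})$ and $q=O(l)$, and Condition C.2 follows from (3.1) for large $n$. Theorem 4.4 yields

$$n^{-1}(\hat{\boldsymbol\eta}-\boldsymbol\eta)^T\Gamma_0^{-1}(\hat{\boldsymbol\eta}-\boldsymbol\eta)=O_p(n^{-4/5}),$$

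and both variance components are estimated consistently. When the $n_s$ are bounded, the left side is comparable to the ordinary mean square error, and $n^{-4/5}$ is the optimal rate for regular designs [15]. This includes the common longitudinal setting with a few visits per subject, where $p\asymp n$.

**6. Proofs.** For $A\ge0$ and $B>0$, define the excess of $A$ over $B$ by

$$\mathcal E(A|B)=\sum_i\{\log\lambda_i(B^{-1}A)\}_+ .$$

It is invariant under congruence, and by (2.4),

$$\mathcal E(U|4V)+\mathcal E(V|4U)\le2D(U,V). \tag{6.1}$$

Write $\det_HA$ for the determinant of the compression of $A$ to a subspace $H$, with value $1$ for $H=\{0\}$. Three standard facts will be used repeatedly.

* By the Cauchy–Binet formula, $\det_HV_\theta$ is a homogeneous polynomial in $\theta$ of degree $\dim H$ with nonnegative coefficients.
* For $s\ge k$, the number of nonnegative integer vectors $\nu$ of length $k$ with $|\nu|_1\le s$ is at most $\{e(s+k)/k\}^k\le e^{2h(s)}$.
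* In a normed space of dimension at most $k$, any subset of a ball of radius $a$ contains an $\epsilon$-net of itself with at most $(1+2a/\epsilon)^k$ points.

LEMMA 6.1. (i) *One has $\mathcal E(A|B)=\max_H\log(\det_HA/\det_HB)$. Hence $\mathcal E$ increases in $A$, decreases in $B$, and satisfies $\mathcal E(A|B)\le\mathcal E(A|B')+\mathcal E(B'|B)$. Moreover, $\mathcal E(V_\theta|B)$ is convex in $\log\theta$.*

(ii) *For $A,A_1,A_2\ge0$,*

$$\mathcal E(A+A_1+A_2|4B)+\mathcal E(A|4B)\le\mathcal E(A+A_1|B)+\mathcal E(A+A_2|B).$$

PROOF. The formula in (i) follows from eigenvalue interlacing. The logarithm of a polynomial with nonnegative coefficients is convex in $\log\theta$, which gives the last assertion of (i).

For (ii), take $B=I$. Let $H_1$ and $H_2$, of dimensions $r_1$ and $r_2$, be spanned by the eigenvectors of $A+A_1+A_2$ and of $A$, respectively, with eigenvalues above $4$. Put $H=H_1+H_2$. The ratio $\det(U+A_2)/\det U$ decreases in $U>0$, so

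$$\det{}_H(I+A+A_1+A_2)\,\det{}_H(I+A)\le\det{}_H(I+A+A_1)\,\det{}_H(I+A+A_2).$$

By interlacing, the left side is at least $4^{r_1+r_2}\exp\{\mathcal E(A+A_1+A_2|4I)+\mathcal E(A|4I)\}$. Since $1+\lambda\le2\max(1,\lambda)$, the right side is at most $4^{\dim H}\exp\{\mathcal E(A+A_1|I)+\mathcal E(A+A_2|I)\}$. Finally, $\dim H\le r_1+r_2$. □

The next lemma approximates $V_\theta$ from above. The comparison of two maximizers in its proof adapts the lattice argument of Topkis [16].

LEMMA 6.2. *Given $B>0$ and $s\ge k$, there is a set of at most $e^{Ch(s)}$ vectors such that, whenever $\theta\in(0,\infty)^k$ and $\mathcal E(V_\theta|B)\le s$, some $\bar\theta$ in the set satisfies*

$$\bar\theta\ge\theta,\qquad\mathcal E(V_{\bar\theta}|11B)\le4s .$$

PROOF. For $\mathbf v\in\mathbb R^k$, put

$$\Phi(\mathbf v)=\int_0^\infty\mathcal E(V_{\exp\mathbf v}|e^aB)\,da=\frac12\sum_i\{\log\lambda_i(B^{-1}V_{\exp\mathbf v})\}_+^2 .$$

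This function is finite, increasing and convex. Its two-sided derivative in the direction $\mathbf 1=(1,\dots,1)$ is $\mathcal E(V_{\exp\mathbf v}|B)$. Thus every subgradient at $\mathbf v$ is nonnegative and has this number as its coordinate sum. Let $\vee$ and $\wedge$ denote coordinatewise maximum and minimum, and let $a_0=\log4$. Integrating Lemma 6.1(ii) gives

$$\Phi(\mathbf v\vee\mathbf v'-a_0\mathbf 1)+\Phi(\mathbf v\wedge\mathbf v'-a_0\mathbf 1)\le\Phi(\mathbf v)+\Phi(\mathbf v'). \tag{6.2}$$

For each vector $\nu$ of positive integers, fix a maximizer $\mathbf v^\nu$ of $\nu^T\mathbf v-\Phi(\mathbf v)$. It exists because the $K_j$ are nonzero, so that $\Phi$ grows quadratically as $\max_jv_j\to\infty$. As $\nu$ is a subgradient at $\mathbf v^\nu$, we have $\mathcal E(V_{\exp\mathbf v^\nu}|B)=|\nu|_1$.

Now let $\mathbf v=\log\theta$, let $\omega$ be a subgradient at $\mathbf v$, and set $\nu_j=\lceil\omega_j\rceil+1$. Then $|\omega|_1\le s$ and $|\nu|_1\le3s$. With $\mathbf u=(\mathbf v-\mathbf v^\nu)_+$, the two subgradient inequalities read

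$$\Phi(\mathbf v\vee\mathbf v^\nu-a_0\mathbf 1)-\Phi(\mathbf v^\nu)\ge\nu^T\mathbf u-a_0|\nu|_1,$$

$$\Phi(\mathbf v\wedge\mathbf v^\nu-a_0\mathbf 1)-\Phi(\mathbf v)\ge-\omega^T\mathbf u-a_0|\omega|_1 .$$

Adding them and using (6.2), we get $|\mathbf u|_1\le(\nu-\omega)^T\mathbf u\le4a_0s\le6s$.

Put $\bar\theta=\exp(\mathbf v^\nu+\lceil\mathbf u\rceil)$. It is determined by two nonnegative integer vectors with sums at most $3s$ and $7s$, so it takes at most $e^{Ch(s)}$ values. Also $\theta\le\bar\theta\le e(\theta+\exp\mathbf v^\nu)$. Lemma 6.1(ii) with $A=0$ gives $\mathcal E(V_{\bar\theta}|4eB)\le s+3s$, and $4e<11$. □

The following lemma approximates $V_\theta$ from below, and reduces the excess from $s$ to order $h(s)$.

LEMMA 6.3. *Given $\bar\theta\in(0,\infty)^k$ and $s\ge k$, there is a set of at most $e^{Ch(s)}$ positive definite matrices such that, whenever $\theta\in(0,\infty)^k$, $\theta\le\bar\theta$ and $\mathcal E(V_{\bar\theta}|176V_\theta)\le s$, some $B$ in the set satisfies*

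$$B\le V_\theta,\qquad\mathcal E(V_\theta|22B)\le2h(s).$$

PROOF. The set consists of the positive definite matrices of the form $\sum_{j\in\mathcal J}\bar\theta_je^{-n_j}K_j$, where $\mathcal J\subseteq\{1,\dots,k\}$ and the $n_j$ are nonnegative integers with sum at most $Cs$. It has the stated size. To verify the claim for a given $\theta$, apply a congruence so that $V_\theta=I$. Write $V_{\mathcal J}=\sum_{j\in\mathcal J}\theta_jK_j$, $u_j=\log(\bar\theta_j/\theta_j)$ and $\mathcal J_0=\{j:u_j\le7\}$.

At most $s$ eigenvalues of $V_{\bar\theta}$ exceed $176e$, and $176e<e^7/2$. Since $I-V_{\mathcal J_0}\le e^{-7}V_{\bar\theta}$, the matrix $V_{\mathcal J_0}$ has $r\le s$ eigenvalues below $1/2$. Let $H$ be the span of their eigenvectors and $\Pi$ the projection onto $H$. Then $V_{\mathcal J_0}\ge(I-\Pi)/2$.

Expand $1=\det_HV_\theta=\sum_{|\nu|_1=r}c_\nu\theta^\nu$ with $c_\nu\ge0$. Some term satisfies $c_\nu\theta^\nu\ge e^{-2h(s)}$. For this $\nu$,

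$$e^{\nu^T\mathbf u-2h(s)}\le c_\nu\bar\theta^\nu\le\det{}_HV_{\bar\theta}\le176^re^s,$$

so $\nu^T\mathbf u\le Cs$. Put $\mathcal J=\mathcal J_0\cup\{j:\nu_j\ge1\}$ and $n_j=\lceil u_j\rceil$. Then $\sum_{j\in\mathcal J}n_j\le Cs$, and the corresponding $B$ satisfies $V_{\mathcal J}/e\le B\le V_{\mathcal J}\le I$.

For $\mathbf x=\mathbf x_1+\mathbf x_2$ with $\mathbf x_1\in H$ and $\mathbf x_2\perp H$,

$$\mathbf x_1^TV_{\mathcal J}\mathbf x_1+|\mathbf x_2|^2\le2\mathbf x^TV_{\mathcal J}\mathbf x+3|\mathbf x_2|^2\le8\mathbf x^TV_{\mathcal J}\mathbf x .$$

Thus $A=\Pi V_{\mathcal J}\Pi+I-\Pi$ satisfies $A\le8V_{\mathcal J}\le22B$. Moreover $A\le I$, and $\det A=\det_HV_{\mathcal J}\ge c_\nu\theta^\nu$. Hence $B>0$ and $\mathcal E(I|22B)\le-\log\det A\le2h(s)$. □

The last preliminary converts divergence into parameter error.

LEMMA 6.4. *Let $P_j\ge0$ sum to $I$, and let $g>0$ be the smallest eigenvalue of $(\operatorname{tr}P_jP_l)$. Let $\Delta=\sum_j\delta_jP_j$, and let $\Delta'$ be its compression to a subspace of codimension $q\le g/4$. If $I+\Delta'>0$ and $D(I+\Delta',I)\le s<g/100$, then*

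$$\|\Delta\|\le\max_j|\delta_j|\le1/2,\qquad\|\Delta\|_F^2\le25s .$$

PROOF. One always has $\|\Delta\|\le\max_j|\delta_j|\le\|\Delta\|_F/\sqrt g$. Therefore $\|\Delta'\|_F^2\ge\|\Delta\|_F^2-2q\|\Delta\|^2\ge\|\Delta\|_F^2/2$. If $\|\Delta\|_F^2\le g/4$, the eigenvalues $x_i$ of $\Delta'$ lie in $[-1/2,1/2]$, and (2.4) gives

$$D(I+\Delta',I)\ge\frac12\sum_i\frac{x_i^2}{(2+x_i)^2}\ge\frac{\|\Delta\|_F^2}{25}.$$

If $\|\Delta\|_F^2>g/4$, scale $\Delta$ down until $\|\Delta\|_F^2=g/4$. This does not increase the divergence, so $s\ge g/100$, a contradiction. □

PROOF OF LEMMA 4.1. Write $h=h(s)$ and $V=V_\theta$.

*Step 1: an upper bound for $V$.* By (6.1), $\mathcal E(V|4V_*)\le2s$. Lemma 6.2 gives $\bar\theta\ge\theta$ with $\mathcal E(V_{\bar\theta}|44V_*)\le8s$. Hence

$$\mathcal E(V_{\bar\theta}|176V)\le8s+\mathcal E(V_*|4V)\le10s .$$

Lemma 6.3 then gives $B\le V$ with $\mathcal E(V|22B)\le2h(10s)$. A second application of Lemma 6.2, with $22B$ and $2h(10s)$ in place of $B$ and $s$, gives a matrix $W$ with

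$$V\le W,\qquad\mathcal E(W|242V)\le\mathcal E(W|242B)\le Ch. \tag{6.3}$$

Each of the three choices is made from a list of size $e^{Ch}$ determined by the preceding choices. So there are at most $e^{Ch}$ possible matrices $W$.

Fix one of them and apply a congruence so that $W=I$. Let $\mathcal C$ be the set of all $V_\theta$ that satisfy (6.3) and $D(V_\theta,V_*)\le s$.

*Step 2: a linear net.* For $V,V'\in\mathcal C$, (2.3) gives $D(V,V')\le4s$. The eigenvalues of $(V+V')^{-1/2}(V-V')(V+V')^{-1/2}$ are the numbers $\tanh(\ell_i/2)$, and $V+V'\le2I$. Hence (2.4) gives $\|V-V'\|_F^2\le32s$. In the norm

$$\|A\|_\diamond=\max(\|A\|,\|A\|_F/\sqrt k),$$

the set $\mathcal C$ has diameter at most $6\sqrt{s/k}$. It lies in the space $\mathcal L=\operatorname{span}\{K_j\}$, of dimension at most $k$. With $\epsilon=1/700$, it therefore contains an $\epsilon/4$-net of size $e^{Ch}$. Let $V_c$ be a net point with $\|V-V_c\|_\diamond\le\epsilon/4$.

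*Step 3: removal of small eigenvalues.* Let $A$ be the positive part of $\epsilon I-V_c$, and put $U=V_c+A\ge\epsilon I$ and $V^+=V+A$. Each eigenvalue of $V_c$ below $\epsilon$ contributes at least $1$ to $\mathcal E(I|242V_c)$, so $r=\operatorname{rank}A\le Ch$. Now $V\le V^+\le2I$, and at most $r$ eigenvalues of $V^{-1}V^+$ differ from $1$. Thus

$$\log\det(V^{-1}V^+)\le r\log484+\mathcal E(2I|484V)\le Ch .$$

It follows that $f_V\le e^{Ch}f_{V^+}$ everywhere and, by (2.4), that $D(V,V^+)\le Ch$.

*Step 4: linearization.* Write $V^+=U^{1/2}(I+\Delta)U^{1/2}$, where $\Delta=U^{-1/2}(V-V_c)U^{-1/2}$ satisfies $\|\Delta\|_\diamond\le1/4$. Let $\mathcal N$ be a $1/4$-net, of size at most $5^k$, of the ball of radius $1/2$ in $U^{-1/2}\mathcal LU^{-1/2}$. A linear functional of dual norm $a$ has maximum at least $a/2-a/4$ over $\mathcal N$, and its value at $\Delta$ is at most $a/4$. So, with $\mathbf w=U^{-1/2}\mathbf y$, some $F\in\mathcal N$ satisfies

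$$\mathbf w^T\Delta\mathbf w-\operatorname{tr}\Delta\le\mathbf w^TF\mathbf w-\operatorname{tr}F .$$

Set $M=U^{1/2}(I-F)^{-1}U^{1/2}$. Using $(I+\Delta)^{-1}\ge I-\Delta$ and $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we obtain

$$2\log\frac{f_{V^+}(\mathbf y)}{f_U(\mathbf y)}\le\mathbf w^T\Delta\mathbf w-\operatorname{tr}\Delta+\|\Delta\|_F^2,\qquad 2\log\frac{f_M(\mathbf y)}{f_U(\mathbf y)}\ge\mathbf w^TF\mathbf w-\operatorname{tr}F-\|F\|_F^2 .$$

Hence $f_{V^+}(\mathbf y)\le e^kf_M(\mathbf y)$. By (2.4), $D(V^+,U)$ and $D(U,M)$ are at most $Ck$, so $D(V,M)\le Ch$ by (2.3). The matrix $M$ is determined by $(W,V_c,F)$, which takes at most $e^{Ch}$ values. □

PROOF OF THEOREM 4.1. We first find $\alpha,\beta\in(0,1/2]$ such that

$$E\Lambda(M)^\alpha\le\exp\{-\beta D(M,V_*)\}\qquad\text{for all }M>0. \tag{6.4}$$

For normal data, (2.2) gives this with $\alpha=\beta=1/2$.

Under Condition C.1, let constants depend on $\kappa$. After a linear transformation, $V_*=I$, $M=\operatorname{diag}(e^{\ell_i})$ and $T$ has orthonormal rows. We use two published results. The Hanson–Wright inequality [11] gives

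$$E\exp(\boldsymbol\xi^TA\boldsymbol\xi-\operatorname{tr}A)\le\exp(C\|A\|_F^2)\qquad\text{for symmetric }A\text{ with }\|A\|\le c.$$

By [12], the orthogonal projection of $\boldsymbol\xi$ onto any $r$-dimensional subspace has density at most $C^r$.

Put $\psi_i=\log\cosh(\ell_i/2)$. For a number $b\ge1$ to be chosen, split

$$2\log\Lambda(M)=\sum_i\{(1-e^{-\ell_i})y_i^2-\ell_i\}=S_1+S_2,$$

where $S_1$ contains the terms with $\ell_i\ge-b$. For these terms put $a_i=\max(1-e^{-\ell_i},-2b)$. We claim that

$$\ell_i-a_i\ge c(\psi_i+a_i^2/b).$$

If $a_i=-2b$, the left side is at least $b$, while $\psi_i\le b/2$. Otherwise it equals $\ell_i-1+e^{-\ell_i}\ge c\psi_i$, and it also equals $-a_i-\log(1-a_i)\ge a_i^2/(2+2|a_i|)$. This proves the claim. Since $S_1\le\sum a_i(y_i^2-1)-\sum(\ell_i-a_i)$, the Hanson–Wright inequality with $\alpha=c_1/b$, for a small $c_1\le1/8$ independent of $b$, gives

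$$Ee^{\alpha S_1}\le\exp\Big(-c\alpha\sum_{\ell_i\ge-b}\psi_i\Big).$$

In $S_2$ we have $1-e^{-\ell_i}\le-e^{-\ell_i}/2$. The density bound gives

$$Ee^{\alpha S_2}\le\prod_{\ell_i<-b}C\alpha^{-1/2}e^{(1/2-\alpha)\ell_i}\le\prod_{\ell_i<-b}e^{\ell_i/4}\le\exp\Big(-\frac12\sum_{\ell_i<-b}\psi_i\Big),$$

once $b$ is so large that $C\alpha^{-1/2}\le e^{b/8}$. The Cauchy–Schwarz inequality now gives (6.4).

The rest is the usual summation over shells; compare [1, 21]. By continuity it suffices to consider $\theta\in(0,\infty)^k$. Write $D_\theta=D(V_\theta,V_*)$. Lemma 4.1, (2.3) and (6.4) give

$$E\sup_{D_\theta\le s}\Lambda(V_\theta)^\alpha e^{\beta D_\theta/2}\le e^{Ch(s)}\sum_{M\in\mathcal M}e^{\beta D(M,V_*)}E\Lambda(M)^\alpha\le e^{C'h(s)} .$$

Summing over the sets $\{D_\theta\le k\}$ and $\{2^{i-1}k<D_\theta\le2^ik\}$, $i\ge1$, we find

$$E\sup_\theta\Lambda(V_\theta)^\alpha e^{\beta D_\theta/4}\le e^{Ck}+\sum_{i\ge1}\exp[k\{C(1+i)-\beta2^{i-3}\}]\le e^{C'k}.$$

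In particular the supremum is almost surely finite, so $\Lambda(V_\theta)\to0$ as $D_\theta\to\infty$. The sets $\{\theta\in\Theta:D_\theta\le s\}$ are compact, so the likelihood attains its maximum. □

PROOF OF THEOREM 4.2. Since $\Lambda(\hat V)\ge1$, part (i) follows from Theorem 4.1 and Markov's inequality.

Take $V_{\theta_0}=I$ and write $D=D(\hat V,I)$. The quadratic form in (ii) equals $\|\hat V-I\|_F^2/2$. By (2.4), each eigenvalue $e^{\ell_i}$ of $\hat V$ is at most $4e^{2D}$, so

$$\|\hat V-I\|_F^2=\sum_i(1+e^{\ell_i})^2\tanh^2(\ell_i/2)\le2D(1+4e^{2D})^2 .$$

With (i), this proves the first assertion of (ii). The second follows from (i) and Lemma 6.4 with $q=0$.

For (iii), put $\mathbf v=\mathcal I^{1/2}(\theta-\theta_0)$ and write $V_\theta-I=\Delta=\sum_av_aF_a$. Then $\operatorname{tr}F_aF_b$ equals $2$ for $a=b$ and $0$ otherwise, and $\|F_a\|\le\sqrt{2/g}\to0$. Every bounded set of $\mathbf v$ eventually corresponds to points of $\Theta$. Uniformly on such a set,

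$$\log\Lambda(V_\theta)=\tfrac12(\mathbf y^T\Delta\mathbf y-\operatorname{tr}\Delta)-\tfrac12\mathbf y^T\Delta^2\mathbf y\{1+o(1)\}+\tfrac14\operatorname{tr}\Delta^2+o(1).$$

The variance of $\mathbf y^TF_aF_b\mathbf y$ is at most $2\|F_aF_b\|_F^2\to0$. So the expansion reduces to $\mathbf v^T\mathbf S-|\mathbf v|^2/2+o_p(1)$, where $S_a=(\mathbf y^TF_a\mathbf y-\operatorname{tr}F_a)/2$. Diagonalizing linear combinations of the $F_a$ and applying Lyapunov's theorem shows that $\mathbf S\to N(\mathbf 0,I)$. By (ii), $\hat{\mathbf v}$ is bounded in probability. Hence $\hat{\mathbf v}=\mathbf S+o_p(1)$ and $2\log\Lambda(\hat V)=|\mathbf S|^2+o_p(1)$. □

PROOF OF THEOREM 4.3. Take $V_{\theta_0}=I$ and write $\theta_j=\theta_{0j}(1+\delta_j)$. On $\mathcal U$ we have $3I/4\le V_\theta\le5I/4$. By (2.4), $D(V_\theta,V_{\theta'})$ is then bounded above and below by absolute multiples of $(\delta-\delta')^TG(\delta-\delta')$.

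If $g\ge k$, the points $\delta=G^{-1/2}\omega/4$, $\omega\in\{0,1\}^k$, lie in $\mathcal U$, and their divergences are comparable to their Hamming distances. By (2.2), neighboring points have Hellinger affinity at least $c$. Assouad's lemma [17] shows that every estimator of $\omega$ has maximal expected Hamming error at least $ck$. Apply this to the vertex nearest to $\tilde V$ in divergence, and use (2.3).

For the second assertion, compare $\delta=\mathbf 0$ with an eigenvector of $G$ for the eigenvalue $g$, of length $\min(1,g^{-1/2})/4$. The two distributions have affinity at least $c$, so the error probabilities of any test between them sum to at least a positive constant. □

PROOF OF LEMMA 4.2. Take $V_*=I$, and put $A=I-\hat V^{-1}$ and $D=D(\hat V,I)$. Let $\mathbf y'=(\mathbf y+\boldsymbol\zeta)/\sqrt2$, where $\boldsymbol\zeta$ is an independent standard normal vector. Then $\mathbf y'$ is standard normal. Since (4.1) controls a supremum over $\theta$, the variable

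$$\Psi=E\big[\{f_{\hat V}(\mathbf y')/f_I(\mathbf y')\}^{1/2}\,\big|\,\mathbf y\big]$$

has mean at most $e^{Ck}$, although $\hat V$ is computed from $\mathbf y$. A Gaussian integral gives

$$\log\Psi=-\tfrac14\log\det\hat V-\tfrac12\log\det(I-A/4)+\tfrac18\mathbf y^TA\mathbf y+\tfrac18\boldsymbol\rho^T(3I+\hat V^{-1})^{-1}\boldsymbol\rho .$$

The inequality $\Lambda(\hat V)\ge1$ says that $\mathbf y^TA\mathbf y\ge\log\det\hat V$. With $e^{\ell_i}$ the eigenvalues of $\hat V$, it follows that

$$\log\Psi\ge\frac{L-D}{24}-\frac12\sum_i\log\big(\tfrac34e^{\ell_i/4}+\tfrac14e^{-3\ell_i/4}\big)\ge\frac L{24}-C_1D,$$

because each logarithm in the sum is at most $C\min(\ell_i^2,|\ell_i|)$. Thus $Ee^{L/24-C_1D}\le e^{Ck}$. Also $Ee^{D/8}\le e^{Ck}$ by (4.1). Hölder's inequality, with weight $1/(1+8C_1)$ on the first bound, eliminates $D$. □

PROOF OF THEOREM 4.4. Choose $\tau$ with $R(\tau)\le R_*+1$. Put $V_*=V_0+K_\tau$, $u=R_*+k+2t+3$, and

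$$\mathbf w=\Gamma_0^{1/2}NV_*^{-1}\mathbf y,\qquad\hat{\mathbf w}=\Gamma_0^{1/2}N\hat V^{-1}\mathbf y .$$

Let $\mathcal A$ be the event, determined by $\mathbf y$, that

$$L\le Cu,\qquad|\Delta\mathbf w|^2\le C\max(u\|\Delta\|^2,\|\Delta\|_F^2)\quad\text{for all }\Delta\in\operatorname{span}\{\tilde P_j\}. \tag{6.5}$$

Suppose for the moment that $\mathbf y\sim N(\mathbf 0,V_*)$. By Lemma 4.2, the first inequality fails with probability at most $e^{-2u}$. Since $V_*\ge V_0$, the covariance of $\mathbf w$ is at most $I$. For fixed $\Delta$ with $\max(\|\Delta\|,\|\Delta\|_F/\sqrt u)\le1$, Gaussian concentration gives $|\Delta\mathbf w|\le C\sqrt u$ except with probability $e^{-4u}$. The supremum over this unit ball is at most twice the maximum over a $1/2$-net of size $5^k$. Hence $\mathcal A$ fails with probability at most $e^{-u}$.

The true density $f$ of $\mathbf y$ is that of $N(\boldsymbol\mu,V_0)$, and

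$$\int\frac{f^2}{f_{V_*}}=\exp\{\boldsymbol\mu^T(V_0+2K_\tau)^{-1}\boldsymbol\mu\}\prod_i\frac{1+\gamma_i}{\sqrt{1+2\gamma_i}}\le e^{R(\tau)} .$$

By the Cauchy–Schwarz inequality, the true probability that $\mathcal A$ fails is at most $e^{(R(\tau)-u)/2}\le e^{-t}/2$.

Work on $\mathcal A$. Write $\hat\Delta=\sum_{j>d}\delta_j\tilde P_j$, with $\delta_j=\hat\theta_j/\theta_{0j}-1$. Let $H$ be the orthogonal complement of the columns of $(X,\Xi_1,\dots,\Xi_d)$. It has codimension $q$ and lies in the range of $N$. Compressing $\hat V$ and $V_*$ to $N^TH$ gives the compressions of $\Gamma_{\hat\theta}$ and $\Gamma_0$ to $H$. So the compression $\Delta'$ of $\hat\Delta$ to $\Gamma_0^{1/2}H$ satisfies $D(I+\Delta',I)\le D(\hat V,V_*)\le Cu$. Condition C.2 and Lemma 6.4 give

$$\|\hat\Delta\|\le\max_j|\delta_j|\le1/2,\qquad\|\hat\Delta\|_F^2\le Cu .$$

In particular $\hat V\ge V_0/2$, so $\hat V^{-1}+V_*^{-1}\le3V_0^{-1}$. With (6.5), this yields

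$$|\hat{\mathbf w}-\mathbf w|^2=\boldsymbol\rho^TV_0\boldsymbol\rho\le3L\le Cu,\qquad|\hat\Delta\mathbf w|^2\le Cu. \tag{6.6}$$

Let $\tilde{\boldsymbol\varepsilon}=\Gamma_0^{-1/2}(\mathbf Y-\boldsymbol\eta)$, a standard normal vector, and $A=I-\Gamma_0^{1/2}NV_*^{-1}N^T\Gamma_0^{1/2}$. Then

$$\tilde{\boldsymbol\varepsilon}-\mathbf w=A\tilde{\boldsymbol\varepsilon}-\Gamma_0^{1/2}NV_*^{-1}\boldsymbol\mu .$$

The eigenvalues of $A$ are the numbers $\gamma_i/(1+\gamma_i)$ together with $m$ ones. So $\|A\|\le1$ and $\|A\|_F^2\le m+\sum_i\log(1+\gamma_i^2)$. The last vector has squared norm at most $\boldsymbol\mu^TV_*^{-1}\boldsymbol\mu$. Hence, except with probability $e^{-t}/2$,

$$|\tilde{\boldsymbol\varepsilon}-\mathbf w|^2\le C(u+m). \tag{6.7}$$

By (2.1),

$$\Gamma_0^{-1/2}(\hat{\boldsymbol\eta}-\boldsymbol\eta)=(\tilde{\boldsymbol\varepsilon}-\mathbf w)-\hat\Delta\mathbf w-(I+\hat\Delta)(\hat{\mathbf w}-\mathbf w),$$

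and (4.3) follows from (6.6) and (6.7).

Finally, $E(\boldsymbol\eta+Z\mathbf b\mid\mathbf Y)=\mathbf Y-\sigma^2\Gamma_0^{-1/2}\tilde{\boldsymbol\varepsilon}$, so

$$\hat{\mathbf Y}-E(\boldsymbol\eta+Z\mathbf b\mid\mathbf Y)=\sigma^2\Gamma_0^{-1/2}\{(\tilde{\boldsymbol\varepsilon}-\mathbf w)-\delta_k\mathbf w-(1+\delta_k)(\hat{\mathbf w}-\mathbf w)\}.$$

On the null space of $Z^T$ the matrix $\hat\Delta$ acts as $\delta_kI$, so $(n-p)\delta_k^2\le Cu$. Taking $\Delta=\delta_kI$ in (6.5) gives $|\delta_k\mathbf w|^2\le Cun/(n-p)$. Since $\Gamma_0\ge\sigma^2I$, (4.4) follows. □

PROOF OF LEMMA 4.3. For any vector $\mathbf x$, the Cauchy–Schwarz inequality gives

$$(\mathbf x^T\boldsymbol\mu)^2\le\Big(\sum_jJ_j/\tau_j+|\boldsymbol\eta'|^2/\sigma^2\Big)\,\mathbf x^T(K_\tau+\sigma^2I)\mathbf x .$$

As $V_0\ge\sigma^2I$, the first factor bounds the first term of (4.2). By subadditivity of $\log\det(I+\cdot)$, the second term is at most

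$$2\sum_j\log\det(I+\tau_jK_j/\sigma^2)\le2\sum_j\int_0^\infty\log\Big(1+\frac{an\tau_j}{\sigma^2x^r}\Big)dx=C_{a,r}\sum_j(n\tau_j/\sigma^2)^{1/r}.$$

Take $\tau_j=J_j(nJ_j/\sigma^2)^{-1/(r+1)}$, omitting the terms with $J_j=0$. □

**7. Discussion.** The restricted likelihood may have several modes, but Theorem 4.1 shows that any mode as high as the likelihood of the truth lies within divergence $O_p(k)$ of the truth. Sieves, compactness and balance are therefore unnecessary for normal data, and more generally under Condition C.1. That condition is stronger than the moment assumptions of [7, 8], and heavy-tailed effects are not treated here.

The proofs use the fact that the covariance cone has finitely many generators. Some such restriction is unavoidable, since over all positive definite $2\times2$ matrices the likelihood of one observation is unbounded. Unstructured covariance blocks and nonlinear correlation parameters are covered by Theorem 4.1 only when the model lies in a finitely generated cone of nonnegative definite matrices, with $k$ the number of generators.

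Theorem 4.4 holds up to a constant factor, and its benchmark $R_*$ does not reward smoothness much beyond that expressed by the penalties. This agrees with Wahba's finding [18] that generalized maximum likelihood undersmooths very smooth functions. The theorem also requires the basis dimension $q$ to be small relative to $\tilde g$. For full-rank smoothing splines, Theorem 4.1 and Lemma 4.2 remain valid, but a different argument would be needed to separate $\eta$ from the noise.
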